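\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}

\title{Forbidden subgraphs for spanning $k$-trees\\ and Hamiltonian paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-tree} is a tree of maximum degree at most $k$.
For every $k\geq 2$, we determine all families of forbidden induced subgraphs that force a connected graph to have a spanning $k$-tree.
The minimal connected graphs without one are obtained from triangular cacti by attaching pendant edges until every vertex of the cactus has degree $k+1$.
We also determine all families that force a Hamiltonian path in every sufficiently large connected graph.
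The latter problem had been solved for families of at most three connected graphs.
\end{abstract}

\noindent
{\it Key words and phrases.}
spanning $k$-tree, Hamiltonian path, forbidden subgraph, triangular cactus

\noindent
{\it AMS 2020 Mathematics Subject Classification.}
05C05, 05C45, 05C55, 05C75.

\section{Introduction}\label{sec1}

We work with finite simple graphs, and follow \cite{D} for standard terminology.

Let $G$ be a graph.
We write $d_G(v)$ and $N_G(v)$ for the degree and the neighborhood of a vertex $v$.
For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, and $N_G(X)$ is the set of vertices outside $X$ that have a neighbor in $X$.
The independence number of $G$ is $\alpha(G)$.
We use $R(s,t)$ for the Ramsey number, so a graph on $R(s,t)$ vertices has a clique of order $s$ or an independent set of order $t$.

Given a family $\HH$ of graphs, we call $G$ \emph{$\HH$-free} if none of its induced subgraphs is isomorphic to a member of $\HH$.
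As in \cite{FKLOPS}, the notation $\HH\leq\HH'$ means that each member of $\HH'$ contains an induced copy of some member of $\HH$.
In that case, $\HH$-free graphs are $\HH'$-free.

Let $k\geq 2$ be an integer.
A \emph{$k$-tree} is a tree of maximum degree at most $k$, so a spanning $2$-tree is a Hamiltonian path.
We study two properties of a family $\HH$.
\begin{enumerate}
\item[{\bf (T$_k$)}]
Every connected $\HH$-free graph has a spanning $k$-tree.
\item[{\bf (T$'_k$)}]
There is a constant $c$ such that every connected $\HH$-free graph of order at least $c$ has a spanning $k$-tree.
\end{enumerate}
We characterize the families with property (T$_k$) for every $k$, and those with property (T$'_2$).
The families may be infinite, and their members need not be connected.

The following graphs appear in our first result and in the earlier work.
\begin{itemize}
\item
A \emph{triangular cactus} is $K_1$ or a connected graph in which every block is a triangle.
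\item
Take a triangular cactus $F$ of maximum degree at most $k+1$, and attach $k+1-d_F(v)$ pendant vertices to each $v\in V(F)$.
We call $F$ the \emph{core} of the resulting graph, and let $\CC_k$ be the family of all graphs obtained in this way.
\item
The graph $N(a,b,c)$ is a triangle whose three vertices carry $a$, $b$ and $c$ pendant vertices, respectively.
The \emph{net} is $N(1,1,1)$, and the \emph{claw} is $K_{1,3}$.
\end{itemize}
The cores $K_1$ and $K_3$ give the members $K_{1,k+1}$ and $N(k-1,k-1,k-1)$ of $\CC_k$.
The family $\CC_2$ has no other member, whereas $\CC_k$ is infinite for $k\geq 3$.
In Section~\ref{sec2} we prove the following.

\begin{thm}\label{main1}
Let $k\geq 2$ be an integer.
\begin{enumerate}
\item[{\upshape(i)}]
A family $\HH$ of graphs satisfies {\upshape(T$_k$)} if and only if $\HH\leq\CC_k$.
\item[{\upshape(ii)}]
Among the connected graphs with no spanning $k$-tree, those minimal under taking induced subgraphs are exactly the members of $\CC_k$.
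\end{enumerate}
\end{thm}

Two groups of earlier results lead to the questions studied here.
The first concerns (T$_k$).
Duffus, Gould and Jacobson~\cite{DGJ} proved that a connected graph with no induced claw or net has a Hamiltonian path, which is the case $k=2$ of Theorem~\ref{main1}.
For general $k$, Ota and Sugiyama~\cite{OS} gave a sufficient condition in terms of forbidden subgraphs, and conjectured that
\begin{equation}\label{pair}
\{K_{1,k+1},\ N(k-1,k-1,\lfloor k/2\rfloor)\}
\end{equation}
satisfies (T$_k$); see also the survey~\cite{OY}.
Maezawa and Ozeki~\cite{MO} proved this conjecture.
To our knowledge, neither the families satisfying (T$_k$) nor the minimal graphs had been determined for any $k\geq 3$.
For work on the corresponding minimal graphs for Hamiltonian cycles, see \cite{B,CHQS}.

The theorem of Maezawa and Ozeki follows from Theorem~\ref{main1}.
Indeed, if $C\in\CC_k$ is not a star, then its core has a triangle $xyz$ such that $y$ and $z$ lie in no other triangle.
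Each of $y$ and $z$ carries $k-1$ pendant vertices.
The other $k-1$ neighbors of $x$ induce a graph of maximum degree at most one, so $\lceil (k-1)/2\rceil=\lfloor k/2\rfloor$ of them are independent.
Hence $C$ contains an induced $N(k-1,k-1,\lfloor k/2\rfloor)$.
For $k\geq 3$, Theorem~\ref{main1} also gives conditions that \eqref{pair} does not cover.
For example, it suffices to forbid $K_{1,k+1}$, $N(k-1,k-1,k-1)$ and the graph formed by two triangles with one common vertex.
Our proof uses neither \cite{DGJ} nor \cite{MO}, and it allows each vertex to have its own degree bound (Theorem~\ref{ftree}).

The second group concerns (T$'_2$).
Faudree and Gould~\cite{FG} determined the pairs of connected graphs that force a Hamiltonian path, and Gould and Harris~\cite{GH1,GH2,GH3} determined the triples of connected graphs that do so in sufficiently large graphs.
To treat all families, we need three more constructions.
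Let $\ell$ and $m$ be positive integers.
Start with a path $z_0z_1\cdots z_\ell$, and replace $z_0$ by a clique of order $m$ whose vertices are all adjacent to $z_1$.
\begin{itemize}
\item
The graph $Y_{\ell,m}$ is obtained from this graph by attaching two pendant vertices to $z_\ell$.
\item
The graph $W_{\ell,m}$ is obtained instead by adding four vertices $a,b,a',b'$ and the five edges $z_\ell a$, $z_\ell b$, $ab$, $aa'$, $bb'$.
\item
For $0\leq j\leq 3$, take three vertices spanning exactly $j$ edges, join them to every vertex of a disjoint clique of order $m$, and attach one pendant vertex to each of the three.
This graph is $E_{j,m}$.
\end{itemize}
Thus $Y_{1,1}$ is the claw and $W_{1,1}$ is the net.
For $n\geq 3$, put
\[
\UU_n=\{K_{1,n},\,Y_{n,1},\,W_{n,1}\}\cup\{Y_{\ell,n},\,W_{\ell,n}:1\leq \ell<n\}\cup\{E_{j,n}:0\leq j\leq 3\}.
\]
Our second result is proved in Section~\ref{sec3}.

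\begin{thm}\label{main2}
A family $\HH$ of graphs satisfies {\upshape(T$'_2$)} if and only if $\HH\leq\UU_n$ for some integer $n\geq 3$.
\end{thm}

This is a Ramsey-type statement: for each $n\geq 3$, every sufficiently large connected graph without a Hamiltonian path contains an induced member of $\UU_n$.

We do not settle (T$'_k$) for $k\geq 3$, where new configurations arise.
For instance, take $K_4$, attach two pendant vertices to each of three of its vertices, and attach a long path to the fourth.
This graph has no spanning $3$-tree.
Its only induced member of $\CC_3$ is $N(2,2,2)$, and no pendant edge of that subgraph can be prolonged.

\begin{problem}
For $k\geq 3$, determine the families of graphs that satisfy {\upshape(T$'_k$)}.
\end{problem}

\section{Proof of Theorem~\ref{main1}}\label{sec2}

\subsection{The ``if'' part of Theorem~\ref{main1}(i)}

For the induction, we let the degree bound vary.
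Let $G$ be a graph, and let $f$ be a function from $V(G)$ to the positive integers.
A subtree $T$ of $G$ is an \emph{$f$-tree} if $d_T(v)\leq f(v)$ for all $v\in V(T)$.
An \emph{$f$-cactus} of $G$ is an induced subgraph $C$ of $G$ that has an induced subgraph $F$, its \emph{core}, with the following properties:
\begin{itemize}
\item $F$ is a triangular cactus;
\item each vertex in $V(C)\setminus V(F)$ has exactly one neighbor in $C$, and that neighbor lies in $F$;
\item $d_C(v)=f(v)+1$ for every $v\in V(F)$.
\end{itemize}
If $f$ is the constant $k$, then the $f$-cacti are the induced copies of members of $\CC_k$.
So the next theorem contains the ``if'' part of Theorem~\ref{main1}(i).

\begin{thm}\label{ftree}
Let $G$ be a connected graph, and let $f$ be a function from $V(G)$ to the positive integers.
Then $G$ has a spanning $f$-tree or an $f$-cactus.
\end{thm}

We need a standard special case of the theorem of Gallai and Milgram~\cite{GM}.
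A single vertex counts as a path.

\begin{lem}\label{paths}
Let $G$ be a graph and let $p\in V(G)$.
Then $V(G)$ can be partitioned into at most $\alpha(G)$ paths of $G$, one of which has $p$ as an endvertex.
\end{lem}

\begin{proof}
Start a path at $p$, and extend it until its last vertex has no neighbor outside the path.
Delete this path, and repeat in the remaining graph from an arbitrary vertex.
The last vertex of each path has no neighbor in any later path.
Hence the last vertices form an independent set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ftree}]
Suppose that the theorem fails, and choose a counterexample $(G,f)$ with $|V(G)|$ minimum.
Since $G$ has no $f$-cactus, neither does any induced subgraph of $G$.
Therefore
\begin{equation}\label{min}
\text{every connected proper induced subgraph of $G$ has a spanning $f$-tree.}
\end{equation}
An induced star with center $v$ and $f(v)+1$ leaves is an $f$-cactus.
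So we also have
\begin{equation}\label{local}
\alpha(G[N_G(v)])\leq f(v)\quad\text{for every }v\in V(G).
\end{equation}

\begin{claim}\label{nocut}
The graph $G$ has no cutvertex.
\end{claim}

\begin{proof}
Suppose that $v$ is a cutvertex.
Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are connected induced subgraphs of order at least two with $V(G_1)\cap V(G_2)=\{v\}$.
By \eqref{min}, each $G_i$ has a spanning $f$-tree.
Let $a_i$ be the least degree of $v$ in such a tree, so $1\leq a_i\leq f(v)$.
The union of two trees attaining these minima is a spanning tree of $G$, and it is not an $f$-tree.
Hence $a_1+a_2\geq f(v)+1$.
Put $b_1=a_1$ and $b_2=f(v)+1-a_1$.
Then $1\leq b_i\leq a_i$ for $i\in\{1,2\}$.

We define an induced subgraph $C_i$ of $G_i$ and a triangular cactus $F_i\subseteq C_i$ containing $v$.
If $b_i=1$, let $C_i$ be an edge of $G_i$ incident with $v$, and let $F_i$ be the single vertex $v$.
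If $b_i\geq 2$, define $f_i$ on $V(G_i)$ by $f_i(v)=b_i-1$ and $f_i(u)=f(u)$ for $u\neq v$.
Since $b_i-1<a_i$, the graph $G_i$ has no spanning $f_i$-tree.
By the minimality of $|V(G)|$, it has an $f_i$-cactus $C_i$, with core $F_i$, say.
We have $v\in V(F_i)$, because otherwise $C_i$ would be an $f$-cactus of $G$.

In both cases $d_{C_i}(v)=b_i$.
No edge joins $G_1-v$ to $G_2-v$, so $C_1\cup C_2$ is induced in $G$.
Moreover, $F_1\cup F_2$ is a triangular cactus, and $v$ has degree $b_1+b_2=f(v)+1$ in $C_1\cup C_2$.
Thus $C_1\cup C_2$ is an $f$-cactus with core $F_1\cup F_2$, a contradiction.
\end{proof}

\begin{claim}\label{noncomplete}
The graph $G$ is not complete.
\end{claim}

\begin{proof}
Suppose that $G$ is complete.
Three vertices with $f$-value one would induce an $f$-cactus, so there are at most two such vertices.
A Hamiltonian path having all of them as endvertices is a spanning $f$-tree, a contradiction.
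\end{proof}

We now choose a separator in a way familiar from proofs of Dirac's theorem on simplicial vertices (compare \cite{BB}).
By Claim~\ref{noncomplete}, there is a nonempty set $X\subseteq V(G)$ such that $G[X]$ is connected and $X\cup N_G(X)\neq V(G)$.
Take $X$ maximal with these properties, and put
\[
S=N_G(X),\qquad B=V(G)\setminus(X\cup S).
\]
No edge joins $X$ to $B$, so $|S|\geq 2$ by Claim~\ref{nocut}.
For $s\in S$, the graph $G[X\cup\{s\}]$ is connected.
The maximality of $X$ therefore shows that
\begin{equation}\label{complete}
\text{every vertex of $S$ is adjacent to every vertex of $B$.}
\end{equation}
In particular, each $s\in S$ has two nonadjacent neighbors, one in $X$ and one in $B$.
By \eqref{local},
\begin{equation}\label{two}
f(s)\geq 2\quad\text{for every }s\in S.
\end{equation}

Fix $s_0\in S$.
The graph $G[X\cup\{s_0\}\cup B]$ is connected and is not all of $G$.
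By \eqref{min}, it has a spanning $f$-tree $T$.
Choose $b\in B$ as far from $s_0$ in $T$ as possible.
All neighbors of $b$ in $T$ lie in $B\cup\{s_0\}$, so $b$ is a leaf of $T$.
Let $p$ be its neighbor in $T$, and put $A=(S\setminus\{s_0\})\cup\{p\}$.
Note that $A\cap V(T)=\{p\}$.

By \eqref{complete} we have $A\subseteq N_G(b)$, and so $\alpha(G[A])\leq f(b)$ by \eqref{local}.
Lemma~\ref{paths} gives a partition of $A$ into paths $Q_1,\ldots,Q_t$ with $t\leq f(b)$, where $p$ is an endvertex of $Q_1$.
Let $q_1$ be the other endvertex of $Q_1$, with $q_1=p$ if $Q_1$ has only one vertex.
For $2\leq i\leq t$, let $q_i$ be an endvertex of $Q_i$.
Then
\[
T^{*}=\bigl((T-pb)\cup Q_1\cup\cdots\cup Q_t\bigr)+\{bq_1,\ldots,bq_t\}
\]
is a spanning tree of $G$.
Every vertex of $T$ other than $b$, including $p$, has the same degree in $T^{*}$ as in $T$.
The vertex $b$ has degree $t\leq f(b)$, and each vertex of $S\setminus\{s_0\}$ has degree at most two.
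By \eqref{two}, $T^{*}$ is an $f$-tree.
This contradiction proves the theorem.
\end{proof}

\subsection{The ``only if'' part of Theorem~\ref{main1}(i), and part (ii)}

\begin{lem}\label{notree}
No member of $\CC_k$ has a spanning $k$-tree.
\end{lem}

\begin{proof}
Let $C\in\CC_k$, and suppose that its core has $t$ triangles.
Then the core has $2t+1$ vertices.
A spanning tree of $C$ omits one edge from each triangle and no other edge.
The $t$ omitted edges have at most $2t$ endvertices, so some vertex of the core has degree $k+1$ in the tree.
\end{proof}

\begin{lem}\label{antichain}
If $C,C'\in\CC_k$ and $C'$ is an induced subgraph of $C$, then $C'=C$.
\end{lem}

\begin{proof}
Let $x$ be a vertex of the core of $C'$.
Since $d_{C'}(x)=k+1$, the vertex $x$ lies in the core of $C$, and $N_C(x)\subseteq V(C')$.
Let $y$ be a pendant vertex of $C'$ adjacent to $x$.
If $y$ were in the core of $C$, then $xy$ would lie in a triangle $xyz$ of $C$.
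We would have $z\in N_C(x)\subseteq V(C')$, contrary to $d_{C'}(y)=1$.
So $y$ is also a pendant vertex of $C$.
Thus no edge of $C$ leaves $V(C')$, and $C'=C$ because $C$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $\HH\leq\CC_k$, then $\HH$ satisfies (T$_k$) by Theorem~\ref{ftree}.
Conversely, suppose that $\HH$ satisfies (T$_k$).
The members of $\CC_k$ are connected, so by Lemma~\ref{notree} none of them is $\HH$-free.
This says that $\HH\leq\CC_k$, and proves (i).

By Theorem~\ref{ftree}, a connected graph with no spanning $k$-tree contains an induced member of $\CC_k$.
If the graph is minimal, it equals that member by Lemma~\ref{notree}.
On the other hand, let $C\in\CC_k$.
By Lemma~\ref{antichain}, each connected proper induced subgraph of $C$ is $\CC_k$-free, and so has a spanning $k$-tree.
Together with Lemma~\ref{notree}, this proves (ii).
\end{proof}

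\section{Proof of Theorem~\ref{main2}}\label{sec3}

Fix an integer $n\geq 3$.
The definition of $\UU_n$ shows that
\begin{equation}\label{free}
\text{a $\UU_n$-free graph has no induced $Y_{\ell,m}$ or $W_{\ell,m}$ with $\max\{\ell,m\}\geq n$.}
\end{equation}
We use two published results.
In the first, $K^{*}_t$ is the graph obtained from $K_t$ by attaching one pendant vertex to each vertex.

\begin{lem}[Chiba and Furuya~\cite{CF}]\label{layer}
Let $t\geq 2$ and $a\geq 1$ be integers.
If $G$ is $\{K_{1,t},K^{*}_t\}$-free and $X\subseteq V(G)$ satisfies $\alpha(G[X])\leq a$, then
$\alpha(G[N_G(X)])<(t-1)R(t,a+1)$.
\end{lem}

\begin{thm}[Chv\'atal and Erd\H{o}s~\cite{CE}]\label{chvatal}
If $G$ is $(a+1)$-connected and $\alpha(G)\leq a$, then any two distinct vertices of $G$ are the endvertices of a Hamiltonian path.
\end{thm}

The next lemma joins a claw or a net to a prescribed vertex.
Related distance arguments for claws and nets appear in Shepherd~\cite{S}.

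\begin{lem}\label{fork}
Let $C$ be an induced claw or net in a connected graph $G$, and let $r$ be a vertex at distance $d$ from $C$.
Suppose that $d\geq 2$ or $d_G(r)=1$.
Then, for some $\ell\geq\max\{d-1,1\}$, the graph $G$ contains an induced $Y_{\ell,1}$ or $W_{\ell,1}$ in which $r$ plays the role of $z_0$.
\end{lem}

\begin{proof}
If $d=0$, then $r$ is a leaf of $C$, and $C$ itself will do.
So assume $d\geq 1$.
Let $P$ be a shortest path from $r$ to $N_G(V(C))$, and let $y$ be its last vertex.
Then $P$ is an induced path with $d-1$ edges, it is disjoint from $C$, and $y$ is its only vertex with a neighbor in $C$.
Put $Q=N_G(y)\cap V(C)$.
If $|Q|\geq 2$, then the hypothesis on $r$ gives $y\neq r$, and so $d\geq 2$.

If $Q$ contains two nonadjacent vertices, then they and $P$ induce $Y_{d-1,1}$.
So we may assume that $Q$ is a clique.
Call the vertices of degree three in $C$ \emph{inner}.
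There are three cases.
\begin{itemize}
\item
The set $Q$ contains no inner vertex.
Then $Q$ is a single leaf of $C$, and $V(P)\cup V(C)$ induces $Y_{d+1,1}$ or $W_{d+1,1}$.
\item
The set $Q$ contains exactly one inner vertex $a$.
Then $Q\subseteq\{a,a'\}$ for some leaf $a'$ of $C$ adjacent to $a$, and $V(P)\cup (V(C)\setminus\{a'\})$ induces $Y_{d,1}$ or $W_{d,1}$.
\item
The set $Q$ contains two inner vertices $a$ and $b$.
Then $C$ is the net, and $Q$ contains no leaf of $C$.
Let $a'$ and $b'$ be the leaves of $C$ adjacent to $a$ and $b$.
Then $V(P)\cup\{a,b,a',b'\}$ induces $W_{d-1,1}$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{alpha}
There is a constant $a=a(n)$ such that $\alpha(G)\leq a$ for every connected $\UU_n$-free graph $G$ with no Hamiltonian path.
\end{lem}

\begin{proof}
By Theorem~\ref{main1} with $k=2$, the graph $G$ contains an induced claw or net $C$.
Let $X_i$ be the set of vertices at distance $i$ from $C$.
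By Lemma~\ref{fork} and \eqref{free}, we have $X_i=\emptyset$ for $i>n$.

Since $K^{*}_{n+3}$ contains an induced $E_{3,n}$, the graph $G$ is $\{K_{1,n+3},K^{*}_{n+3}\}$-free.
Put $a_0=3$ and $a_i=(n+2)R(n+3,a_{i-1}+1)$ for $i\geq 1$.
We have $\alpha(G[X_0])=3$ and $X_i\subseteq N_G(X_{i-1})$, so Lemma~\ref{layer} gives $\alpha(G[X_i])\leq a_i$ for all $i$ by induction.
Hence $a=a_0+a_1+\cdots+a_n$ is as required.
\end{proof}

A clique $K$ of $G$ is \emph{homogeneous} if each vertex outside $K$ is adjacent to all or to none of $K$.

\begin{lem}\label{twins}
Let $G$ be a connected $\UU_n$-free graph with a homogeneous clique $K$ such that $|K|\geq\max\{n,\alpha(G)+1\}$.
Then $G$ has a Hamiltonian path.
\end{lem}

\begin{proof}
Put $S=N_G(K)$, and let $X_1,\ldots,X_p$ be the vertex sets of the components of $G-(K\cup S)$, where possibly $p=0$.
For each $i$, choose an edge $x_iy_i$ with $x_i\in S$ and $y_i\in X_i$.
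No vertex of $S$ has neighbors in two of the sets $X_i$, since this would give an induced $Y_{1,|K|}$.
So the vertices $x_i$ are distinct, and $x_iy_h\notin E(G)$ whenever $i\neq h$.
If $p\geq 3$, then $x_1,x_2,x_3,y_1,y_2,y_3$ and $n$ vertices of $K$ induce some $E_{j,n}$.
Hence $p\leq 2$.

Fix $r\in K$, and put $G_i=G[\{r,x_i\}\cup X_i]$ for $1\leq i\leq p$.
This graph is connected, and $x_i$ is the only neighbor of $r$ in it.
Suppose that $G_i$ has no Hamiltonian path.
Then it contains an induced claw or net by Theorem~\ref{main1}.
By Lemma~\ref{fork}, it contains an induced $Y_{\ell,1}$ or $W_{\ell,1}$ with $z_0=r$.
Replacing $r$ by $K$ gives an induced $Y_{\ell,|K|}$ or $W_{\ell,|K|}$ in $G$, contrary to \eqref{free}.
So $G_i$ has a Hamiltonian path, which must start with the edge $rx_i$.
Deleting $r$, we obtain a path $P_i$ that starts at $x_i$ and has vertex set $\{x_i\}\cup X_i$.

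By Lemma~\ref{paths}, the set $S\setminus\{x_1,\ldots,x_p\}$ can be partitioned into at most $\alpha(G)\leq |K|-1$ paths (none if the set is empty).
Take a Hamiltonian path of $G[K]$, and insert these paths into distinct edges of it.
This is possible because every vertex of $S$ is adjacent to all of $K$.
Both endvertices of the resulting path are in $K$.
Since $p\leq 2$, we can append the paths $P_i$ at distinct ends, which gives a Hamiltonian path of $G$.
\end{proof}

To apply Lemma~\ref{twins}, we split the graph into highly connected parts by deleting a bounded number of vertices.
Such decompositions are used in \cite{FGSS,JK} to find Hamiltonian paths in graphs of bounded independence number.

\begin{prop}\label{large}
Every connected $\UU_n$-free graph whose order is sufficiently large in terms of $n$ has a Hamiltonian path.
\end{prop}

\begin{proof}
Suppose that $G$ is such a graph and has no Hamiltonian path.
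Then $\alpha(G)\leq a$, where $a=a(n)$ is given by Lemma~\ref{alpha}.
For an integer $u\geq 0$, put
\[
m(u)=n+a+2u+1,\qquad g(u)=3a+u+m(u).
\]
Start with $U=\emptyset$.
As long as some component of $G-U$ can be disconnected by deleting at most $g(|U|)$ of its vertices, add those vertices to $U$.
Each step increases the number of components of $G-U$, and this number is at most $a$.
So the process ends after at most $a-1$ steps, and the final value $u=|U|$ is bounded in terms of $n$.

Let $D$ be a largest component of $G-U$.
Since $|V(D)|\geq(|V(G)|-u)/a$ and $G$ is large, we may assume that
\begin{equation}\label{big}
|V(D)|\geq g(u)+2+2^{2a+2u}R(m(u),a+1).
\end{equation}
No set of at most $g(u)$ vertices disconnects $D$.
Hence
\begin{equation}\label{conn}
\text{$D-Q$ is $(a+1)$-connected whenever $Q\subseteq V(D)$ and $|Q|\leq g(u)-a$.}
\end{equation}

Next we construct a small set $Z\subseteq V(D)$.
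Start with one vertex.
While some vertex of $D$ has distance two in $D$ from the current set, add it, together with one of its neighbors that is adjacent to the current set.
The initial vertex and the vertices chosen at distance two are independent.
So we end with at most $2a-1$ vertices, which induce a connected graph and dominate $D$.
Finally, for each vertex of $U$ that has a neighbor in $D$, add one such neighbor.
The resulting set $Z$ still induces a connected graph and dominates $D$, and $|Z|\leq 2a+u$.

Classify the vertices of $D-Z$ by their neighborhoods in $U\cup Z$.
There are at most $2^{2a+2u}$ classes.
By \eqref{big}, some class has at least $R(m(u),a+1)$ vertices, and so contains a clique $K$ of order $m(u)$.
Let
\[
G'=G-\bigl(V(D)\setminus(Z\cup K)\bigr).
\]
Since $N_{G'}(K)\subseteq U\cup Z$, the clique $K$ is homogeneous in $G'$.
The graph $G'$ is also connected.
Indeed, $G[Z\cup K]$ is connected, and a shortest path in $G$ from a vertex outside $D$ to $D$ enters $D$ from a vertex of $U$, which has a neighbor in $Z$.
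By Lemma~\ref{twins}, $G'$ has a Hamiltonian path $P$.

At most $2u<|K|$ vertices of $K$ are adjacent in $P$ to a vertex of $U$.
So $P$ has an edge $xy$ with $x\in K$ and $y\in Z\cup K$.
Put $Q=(Z\cup K)\setminus\{x,y\}$.
Then $|Q|\leq 2a+u+m(u)=g(u)-a$.
By \eqref{conn} and Theorem~\ref{chvatal}, the graph $D-Q$ has a Hamiltonian path from $x$ to $y$.
Its internal vertices are exactly the vertices of $G$ outside $G'$.
Substituting this path for the edge $xy$ of $P$ gives a Hamiltonian path of $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
If $\HH\leq\UU_n$ for some $n\geq 3$, then $\HH$ satisfies (T$'_2$) by Proposition~\ref{large}.

Conversely, suppose that $\HH$ satisfies (T$'_2$) with the constant $c$, and take an integer $n\geq\max\{c,3\}$.
Every member of $\UU_n$ is connected, has at least $n$ vertices, and has at least three endblocks.
Such a graph has no Hamiltonian path, because that path would have an endvertex among the non-cutvertices of each endblock.
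Therefore no member of $\UU_n$ is $\HH$-free, that is, $\HH\leq\UU_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
A.~Berry and J.-P.~Bordat,
Separability generalizes Dirac's theorem,
Discrete Appl. Math. {\bf 84} (1998), 43--53.

\bibitem{B}
J.~Brousek,
Minimal $2$-connected non-Hamiltonian claw-free graphs,
Discrete Math. {\bf 191} (1998), 57--64.

\bibitem{CHQS}
J.~Cheriyan, S.~Hajebi, Z.~Qu and S.~Spirkl,
Minimal induced subgraphs of two classes of $2$-connected non-Hamiltonian graphs,
Discrete Math. {\bf 345} (2022), 112869.

\bibitem{CF}
S.~Chiba and M.~Furuya,
Ramsey-type results for path covers and path partitions,
Electron. J. Combin. {\bf 29} (2022).

\bibitem{CE}
V.~Chv\'atal and P.~Erd\H{o}s,
A note on Hamiltonian circuits,
Discrete Math. {\bf 2} (1972), 111--113.

\bibitem{D}
R.~Diestel,
Graph Theory, 5th edition, Springer, Berlin (2017).

\bibitem{DGJ}
D.~Duffus, R.J.~Gould and M.S.~Jacobson,
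Forbidden subgraphs and the hamiltonian theme,
in: The Theory and Applications of Graphs, Wiley, New York (1981), 297--316.

\bibitem{FG}
R.J.~Faudree and R.J.~Gould,
Characterizing forbidden pairs for hamiltonian properties,
Discrete Math. {\bf 173} (1997), 45--60.

\bibitem{FGSS}
F.V.~Fomin, P.A.~Golovach, D.~Sagunov and K.~Simonov,
Hamiltonicity, path cover, and independence number: an FPT perspective,
arXiv:2403.05943.

\bibitem{FKLOPS}
S.~Fujita, K.~Kawarabayashi, C.L.~Lucchesi, K.~Ota, M.D.~Plummer and A.~Saito,
A pair of forbidden subgraphs and perfect matchings,
J. Combin. Theory Ser. B {\bf 96} (2006), 315--324.

\bibitem{GM}
T.~Gallai and A.N.~Milgram,
Verallgemeinerung eines graphentheoretischen Satzes von R\'edei,
Acta Sci. Math. (Szeged) {\bf 21} (1960), 181--186.

\bibitem{GH1}
R.J.~Gould and J.M.~Harris,
Forbidden triples of subgraphs and traceability,
Congr. Numer. {\bf 108} (1995), 183--192.

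\bibitem{GH2}
R.J.~Gould and J.M.~Harris,
Traceability in graphs with forbidden triples of subgraphs,
Discrete Math. {\bf 189} (1998), 123--132.

\bibitem{GH3}
R.J.~Gould and J.M.~Harris,
Forbidden triples and traceability: a characterization,
Discrete Math. {\bf 203} (1999), 101--120.

\bibitem{JK}
N.~Jedli\v{c}kov\'a and J.~Kratochv\'{\i}l,
Hamiltonian path and Hamiltonian cycle are solvable in polynomial time in graphs of bounded independence number,
arXiv:2309.09228.

\bibitem{MO}
S.~Maezawa and K.~Ozeki,
A forbidden pair for connected graphs to have spanning $k$-trees,
J. Graph Theory {\bf 99} (2022), 509--519.

\bibitem{OS}
K.~Ota and T.~Sugiyama,
Forbidden subgraphs and the existence of spanning $k$-trees,
Discrete Math. {\bf 310} (2010), 3506--3511.

\bibitem{OY}
K.~Ozeki and T.~Yamashita,
Spanning trees: a survey,
Graphs Combin. {\bf 27} (2011), 1--26.

\bibitem{S}
F.B.~Shepherd,
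Hamiltonicity in claw-free graphs,
J. Combin. Theory Ser. B {\bf 53} (1991), 173--194.

\end{thebibliography}
\end{document}
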